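\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{{\bf E}}
\newcommand{\Prob}{{\bf P}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cL}{{\cal L}}

\begin{document}

\title{Energy spreading in the disordered harmonic chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the infinite unpinned harmonic chain with independent bounded random masses and springs, excited at finitely many sites. Each excitation has an index $\nu$, equal to $\frac12$ for a kick and to $\frac32$ for a displacement. We prove that almost surely:
(i) (profile) the time-averaged energy beyond distance $x$ is asymptotic to a constant times $x^{-\nu}$;
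(ii) (moments) for $q>\nu$, the $q$-th moment of the energy at time $t$ is asymptotic to a constant times $t^{q-\nu}$.
These exponents were predicted by Datta--Kundu and Lepri--Schilling--Aubry. We identify the constants, and we assume no regularity of the disorder. We also determine the averaged quantum transport exponents of the random divergence-gradient operator.
\end{abstract}

\section{Introduction}

\subsection{Background}

Let $v_x$ be the velocity of the mass $m_x$, $x\in{\bf Z}$, and let $f_x$ be the tension of the spring between $x$ and $x+1$, whose stiffness is $1/b_x$. The equations of motion and the energy of the cell $x$ are
\begin{equation}\label{motion}
m_x\dot v_x=f_x-f_{x-1},\quad b_x\dot f_x=v_{x+1}-v_x,\qquad
e_x=\tfrac12\left(m_x|v_x|^2+b_x|f_x|^2\right).
\end{equation}
We work under the following assumption.

\medskip
{\it {\bf (A)} $\{m_x\}$ and $\{b_x\}$ are independent i.i.d.\ sequences with values in a compact subset of $(0,\infty)$, $\E m_0=\E b_0=1$, and
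\[
\sigma^2:=\tfrac14({\rm Var}\,m_0+{\rm Var}\,b_0)>0 .
\]}

\noindent
The normalization of the means is a choice of units. One of the two sequences may be constant, and two-valued disorder is allowed.

The mode of frequency $\omega$ is localized on a length of order $\omega^{-2}$ \cite{MI}; for pure point spectrum see \cite{DKS}. Since this length diverges as $\omega\to0$, a small part of a local excitation travels very far. Datta--Kundu \cite{DK} studied the second moment of the energy, and Lepri--Schilling--Aubry \cite{LSA} studied the profile and the higher moments (see also \cite{KL}). Their heuristic and numerical arguments predict that

\medskip
(i) the energy, averaged over time and disorder, decays like $|x|^{-3/2}$ after a kick and like $|x|^{-5/2}$ after a displacement;

(ii) its $q$-th moment grows like $t^{q-1/2}$ and $t^{q-3/2}$, respectively.
\medskip

Rigorous results on this model include the order of the stationary heat current \cite{AH} and the Euler limit \cite{BHO}. Lower bounds on localization lengths of acoustic operators are given in \cite{DG}. For quantum models with a critical energy, the growth exponents of time-averaged moments are known for random polymers \cite{JSS,JS} and for random mosaic operators \cite{NX}. For the quantum dynamics generated by the spring operator of (\ref{motion}), Li--Wang--Zhang \cite{LWZ} obtained upper and lower bounds, which do not match. To our knowledge, neither (i) nor (ii) has been proved.

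In subsection 1.2 we state (i) for the tail sums of the profile, and in subsection 1.3 we state (ii). Both hold for almost every sample and with exact constants, and (ii) needs no time average.

\subsection{The energy profile}

Give the complex sequences $u=(v,f)$ the norm $\|u\|^2=\sum_xe_x(u)$. Then (\ref{motion}) reads $\dot u=\cL u$, and $H:=i\cL$ is bounded and self-adjoint. Order the coordinates as $\ldots,f_{-1},v_0,f_0,v_1,\ldots$. After normalizing them and adjusting their phases, $H$ is a Jacobi matrix with zero diagonal and with off-diagonal entries in a compact subset of $(0,\infty)$.

Let $u^P$ be the state whose only nonzero coordinate is $v_0=1/m_0$, and $u^D$ the state whose only nonzero coordinate is $f_{-1}=1/b_{-1}$. By an {\it excitation} we mean a real, finitely supported $u\ne0$. The vectors $\cL^ju^P,\cL^ju^D$, $j<n$, form a basis of the states supported on the $2n$ central coordinates. Hence, as in \cite{NX}, an excitation has a unique finite expansion
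\begin{equation}\label{expansion}
u=\sum_{j\ge0}\cL^j(P_ju^P+D_ju^D).
\end{equation}

\begin{definition}
Let $k$ be the least $j$ with $(P_j,D_j)\ne0$. The index and the strength of $u$ are
\[
\nu:=k+\frac12,\qquad Q:=\frac{P_k^2+D_k^2}{4\pi}.
\]
\end{definition}

Here $P_0=\sum m_xv_x$ is the total momentum and $D_0=\sum b_xf_x$ is the total stretch. A kick of unit momentum has $\nu=\frac12$ and $Q=1/4\pi$. A unit displacement of the mass at $0$ is the state $m_0\cL u^P$, which has $\nu=\frac32$ and $Q=m_0^2/4\pi$.

We write $u(t)=e^{-itH}u$ and, for $\lambda>0$,
\[
\cE_x(u):=\sum_{y\notin[-x,x)}e_y(u),\quad
\langle F\rangle_\lambda:=\lambda\int_0^\infty e^{-\lambda t}F(t)\,dt,\quad
\bar\cE_x(\lambda):=\langle\cE_x(u(\cdot))\rangle_\lambda .
\]
By Wiener's theorem, $\bar\cE_x(0):=\lim_{\lambda\downarrow0}\bar\cE_x(\lambda)$ exists and equals the Ces\`aro mean over infinite time.

For $g>0$ and $s\ge0$ put $\kappa=s/g$. Let $\xi_t$ be the stationary diffusion on $(\kappa,\infty)$ given by
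\begin{equation}\label{xi}
d\xi=(2\xi-\xi^2+\kappa^2)\,dt+\sqrt{2(\xi^2-\kappa^2)}\,dB .
\end{equation}
Its generator is ${\cal G}=e^{\xi}\partial_\xi(\xi^2-\kappa^2)e^{-\xi}\partial_\xi$. It is therefore reversible, and $\xi_0-\kappa$ is a standard exponential variable. With $\xi'$ an independent copy of $\xi_0$, we define
\[
\Psi(g,s):=\E\left[\frac{2\xi'}{\xi_0+\xi'}\exp\left(-\int_0^g\xi_t\,dt\right)\right],\qquad
\Phi_\nu(s):=\int_0^\infty g^{\nu-1}\Psi(g,s)\,dg .
\]
By Lemma \ref{Psi}, $\Phi_\nu$ is positive and continuous on $[0,\infty)$, and $\Phi_\nu(s)=O(e^{-s})$.

\begin{theorem}\label{profile}
Assume (A). Almost surely, for every excitation,
\[
\lim_{x\to\infty}\ \sup_{\lambda\ge0}\left|(\sigma^2x)^\nu\,\bar\cE_x(\lambda)-Q\,\Phi_\nu(\lambda x)\right|=0 .
\]
In particular $\bar\cE_x(0)\sim Q\,\Phi_\nu(0)(\sigma^2x)^{-\nu}$. If $B$ is a two-sided Brownian motion, then
\begin{equation}\label{Brownian}
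\Phi_\nu(0)=\frac1\nu\,\E\left[\frac{\int_{\bf R}|t|^\nu e^{\sqrt2B_t-|t|}\,dt}{\int_{\bf R}e^{\sqrt2B_t-|t|}\,dt}\right].
\end{equation}
\end{theorem}

\begin{remark}
The case $\lambda=0$ is prediction (i), summed over the sites beyond $x$. We do not prove an asymptotic formula for the energy of a single site.
\end{remark}

\begin{remark}
The random density in (\ref{Brownian}) is the eigenvector shape found by Rifkind--Vir\'ag \cite{RV} for Schr\"odinger operators with weak disorder. In the physics literature, the mean profile at a fixed energy goes back to Gogolin \cite{G}.
\end{remark}

\subsection{Moments}

Set $M_q(t):=\sum_y|y|^qe_y(u(t))$.

\begin{theorem}\label{moments}
Assume (A). Almost surely, the following hold for every excitation.

(1) If $q>\nu$, then
\[
\lim_{t\to\infty}\frac{M_q(t)}{t^{q-\nu}}=\frac{Q}{\sigma^{2\nu}}\,\frac{q}{\Gamma(q-\nu+1)}\int_0^\infty s^{q-\nu-1}\Phi_\nu(s)\,ds .
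\]

(2) $\langle M_\nu\rangle_\lambda\sim Q\sigma^{-2\nu}\nu\,\Phi_\nu(0)\log(1/\lambda)$ as $\lambda\downarrow0$.

(3) If $0<q<\nu$, then $\sup_tM_q(t)<\infty$.

\noindent
For the unit kick and the unit displacement, the limits in (1) and in Theorem \ref{profile} also hold in $L^1(\Prob)$.
\end{theorem}

Now let $m_x\equiv1$. Then $H^2(v,0)=({\cal A}v,0)$, where
\[
({\cal A}v)_x=b_x^{-1}(v_x-v_{x+1})+b_{x-1}^{-1}(v_x-v_{x-1})
\]
is the divergence-gradient operator. Put $\widetilde M_q(t):=\sum_y|y|^q|(e^{-it{\cal A}}\delta_0)_y|^2$. The next theorem closes the gap between the bounds in expectation in \cite{LWZ}.

\begin{theorem}\label{quantum}
Assume (A) and $m_x\equiv1$, and let $q>\frac12$. There are $c,C>0$ such that, for all large $t$,
\[
\E\,\widetilde M_q(t)\le Ct^{(2q-1)/3},\qquad
ct^{(2q-1)/3}\le\E\,\langle\widetilde M_q\rangle_{1/t}\le Ct^{(2q-1)/3}.
\]
\end{theorem}

The energy at distance $x$ is carried by frequencies of order $x^{-1/2}$. At these frequencies we remove the fast phase from the transfer matrices and obtain an SDE whose noises at different frequencies are independent. This averaging technique was applied to level statistics in \cite{KVV,KN}. For waves in layered media, the diffusion of the reflection coefficient and the use of frequency decorrelation to obtain self-averaging can be found in \cite{AKPPW,FGPS}.

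The diffusion approximation only reaches times somewhat longer than $x$. Two further ingredients take us to infinite time. One is a localization estimate on the scale $\omega^{-2}$ with no loss as $\omega\to0$ (Proposition \ref{localization}). The other is the fact that a localized state with a narrow spectrum is almost stationary for all times (Lemma \ref{rankone}).

Section 2 collects notation and a priori bounds. Section 3 treats the diffusion approximation and Section 4 treats localization. Theorem \ref{profile} is proved in Sections 5 and 6, and the other two theorems in Section 7. The letters $c,C$ stand for positive constants, which are non-random except where we say otherwise. We write $\|\cdot\|_p$ for the norm of $L^p(\Prob)$.

\section{Preliminaries}

Fix a non-random $\omega_1\ge\max(1,\|H\|)$. The spectral parameter is $z=\omega+i\eta$, and $\lambda=2\eta$. In all estimates with unspecified constants, $z$ stays in a fixed bounded set.

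\subsection{Transfer matrices}

Define
\[
Y_x=\binom{\alpha_x}{\beta_x}:=\frac12\binom{v_x-f_{x-1}}{v_x+f_{x-1}},\qquad
J_x=J(Y_x):=|\alpha_x|^2-|\beta_x|^2 .
\]
Then $\dot e_x=J_x-J_{x+1}$ and $|J_x|\le C(e_{x-1}+e_x)$. For weights $w_y$ it follows that
\begin{equation}\label{weight}
\Bigl|\frac d{dt}\sum_yw_ye_y\Bigr|\le C\sum_y|w_y-w_{y-1}|(e_{y-1}+e_y).
\end{equation}
Taking $w_y=e^{|y|}$ we find a constant $V$ such that, for finitely supported $u$,
\begin{equation}\label{speed}
\cE_x(u(t))\le C_ue^{V|t|-x}.
\end{equation}

Put
\[
N_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
N_2=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
N_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
A formal solution of $Hu=zu$ satisfies $Y_{x+1}=T_xY_x$, where
\[
T_x=\left(I+\tfrac{izb_x}2(N_3-N_2)\right)\left(I+\tfrac{izm_x}2(N_3+N_2)\right),\qquad\det T_x=1 .
\]
It also satisfies
\begin{equation}\label{flux}
J_x-J_{x+1}=\lambda e_x .
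\end{equation}
Let $T(y,x)=T(y,x;z)$ be the matrix taking $Y_x$ to $Y_y$, and let
\[
S_n(z):=\max_{|y|\le n}\|T(y,0;z)\|.
\]

The substitution $(v_x,f_x,m_x,b_x)\to(f_{-1-x},-v_{-1-x},b_{-1-x},m_{-1-x})$ preserves (\ref{motion}), (A) and $\sigma$. It replaces $(\alpha_x,\beta_x)$ by $(\beta_{-x},-\alpha_{-x})$. We call it the {\it mirror symmetry}. It transfers statements about the right half-line to the left one.

To remove the fast phase, set $h_y=(m_y+b_y)/2$, $d_y=(m_y-b_y)/2$ and
\[
\tau_y:=h_0+\cdots+h_{y-1},\qquad X_y(z):=e^{-i\omega\tau_yN_3}\,T(y,0;z),\qquad y\ge0 .
\]
Note that $\E h_y=1$, $\E d_y=0$ and $\E d_y^2=\sigma^2$. Expanding $e^{-i\omega h_yN_3}T_y$ gives $X_{y+1}=(I+\Delta_y)X_y$ with
\begin{equation}\label{Delta}
\begin{split}
e^{i\omega\tau_yN_3}\Delta_ye^{-i\omega\tau_yN_3}
={}&i\omega d_yN_2-\eta(h_yN_3+d_yN_2)+\tfrac12\omega^2d_y^2I\\
&+\omega^2\left(h_yd_y-\tfrac12m_yb_y\right)N_1+O(|\omega|^3+|\omega\eta|+\eta^2).
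\end{split}
\end{equation}
Let ${\cal F}_y$ be the $\sigma$-algebra of the cells to the left of $y$.

\begin{lemma}\label{upper}
For $p\ge1$, bounded real $\omega$ and bounded $r>0$,
\[
\Bigl\|\sup_{|z-\omega|\le r}S_n(z)\Bigr\|_p\le C_p\,e^{C_p(\omega^2+r)n}.
\]
\end{lemma}

\begin{proof}
Fix $z$ and put $\delta=|z|^2+|{\rm Im}\,z|$. By (\ref{Delta}), $\|\Delta_y\|\le C|z|$ and $\|\E[\Delta_y|{\cal F}_y]\|\le C\delta$. By Taylor's formula, $e^{-C_p\delta y}|X_yY|^{2p}$ is a supermartingale for each vector $Y$. The maximal inequality and the mirror symmetry give $\|S_n(z)\|_p\le C_pe^{C_p\delta n}$. Finally, $S_n^p$ is subharmonic, so its supremum over a disc is at most four times its mean over the doubled disc.
\end{proof}

\subsection{Reflection coefficients and spectral measures}

Let $\eta>0$. By (\ref{flux}), the solution which is square summable at $+\infty$ has $J_x>0$. So $R_x:=\beta_x/\alpha_x$ lies in the unit disc, and it depends only on the cells $y\ge x$. In the same way, the solution which is square summable at $-\infty$ defines $R^-:=\alpha_0/\beta_0$, which depends only on the cells $y<0$.

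Put $u^\pm:=u^P\mp u^D$, so that $Y_0(\psi)=(\langle u^+,\psi\rangle,\langle u^-,\psi\rangle)^T$. For $a=(a_+,a_-)\in{\bf R}^2$ put $u^a:=a_+u^++a_-u^-$. The excitation $\cL^ku^a$ has index $k+\frac12$ and strength $|a|^2/2\pi$. We write
\[
\hat u(z):=\int_0^\infty e^{izt}u(t)\,dt=-i(H-z)^{-1}u .
\]
On the cells $y\ge0$ and $y<0$, $\hat u^a(z)$ agrees with the solutions whose data at $0$ are $Y^+=\alpha^+(1,R_0)^T$ and $Y^-=\beta^-(R^-,1)^T$, respectively. The Laplace transform of (\ref{motion}) gives $Y^+-Y^-=(a_+,-a_-)^T$. Therefore
\begin{equation}\label{source}
\alpha^+=\frac{a_++R^-a_-}{1-R_0R^-},\qquad\beta^-=\frac{a_-+R_0a_+}{1-R_0R^-}.
\end{equation}
Let $J_x^a(z)$ be the flux $J_x$ of $\hat u^a(z)$. For $x\ge1$, (\ref{flux}) and (\ref{source}) yield
\begin{equation}\label{Jbound}
0\le J^a_x(z)\le\lambda\|\hat u^a(z)\|^2=J(Y^+)-J(Y^-)\le\frac{4|a|^2}{(1-|R^-|)^2}.
\end{equation}
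If $u=\cL^ku^a$, then $\hat u=(-iz)^k\hat u^a$ outside a bounded set of cells. So for $x>k+1$, Plancherel's theorem gives
\begin{equation}\label{Plancherel}
\bar\cE_x(\lambda)=\frac\lambda{\pi}\int_0^\infty\cE_x(\hat u(z))\,d\omega
=\frac1\pi\int_0^\infty|z|^{2k}\left(J^a_x(z)-J^a_{-x}(z)\right)d\omega .
\end{equation}

Regard $Y_x$ as a bounded map into ${\bf C}^2$. Set $\rho_x(B):=Y_x1_B(H)Y_x^*$ and $\mu_x:={\rm tr}\,\rho_x$. As for every Jacobi matrix, the recursion gives
\begin{equation}\label{rho}
\rho_y(d\omega)=T(y,x;\omega)\,\rho_x(d\omega)\,T(y,x;\omega)^* .
\end{equation}

\begin{lemma}\label{apriori}
(1) $\|(1-|R_x|)^{-1}\|_p\le C_p(1+\omega^2/\eta)$, and the same holds for $R^-$.

(2) If $\omega^2\le\eta$, then $\|\mu_x([\omega-\eta,\omega+\eta])\|_p\le C_p\eta$.

(3) If $u$ has index $\nu$, then $\|1(|H|\le\Omega)u\|^2\le C_u\Omega^{2\nu}$ for all $\Omega>0$. The constant depends on the sample only through the coefficients in (\ref{expansion}).
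\end{lemma}

\begin{proof}
For the solution defining $R_0$ we have
\[
J_0\ge c\eta\sum_{y=1}^n|Y_y|^2\ge c\eta nS_n(z)^{-2}|Y_0|^2 .
\]
Hence $(1-|R_0|)^{-1}\le CS_n(z)^2/(\eta n)$, and likewise for $R^-$. Taking $n=\lceil(\omega^2+\eta)^{-1}\rceil$ in Lemma \ref{upper} proves (1). By the spectral theorem and (\ref{Jbound}),
\[
\mu_0([\omega-\eta,\omega+\eta])\le2\eta^2\sum_\pm\|\hat u^\pm(z)\|^2\le C\eta(1-|R^-|)^{-2},
\]
which proves (2). For $\omega=0$ we have $S_n\le(1+C\eta)^n\le C$ in every sample. So $\mu_0([-\Omega,\Omega])\le C\Omega$, and (3) follows from (\ref{expansion}).
\end{proof}

\section{Diffusion approximation}

\subsection{Convergence at two frequencies}

Let $Z$ be a complex Brownian motion with $\E|Z_1|^2=1$. Define $G_y=G_y(z)$ by
\begin{equation}\label{G}
dG=\left(\tfrac12\sigma^2\omega^2I-\eta N_3\right)G\,dy+\sigma\omega\begin{pmatrix}0&dZ\\ d\bar Z&0\end{pmatrix}G,\qquad G_0=I .
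\end{equation}
The term $\frac12\sigma^2\omega^2I$ disappears in Stratonovich form, so $\det G=1$. The {\it distance} between two laws means the supremum of the difference of the integrals of $\varphi$, over all $1$-Lipschitz $\varphi$ with $|\varphi|\le1$.

\begin{proposition}\label{diffusion}
Let $\epsilon$ be small, $L\ge1$ and $n\le L\epsilon^{-2}$. Let $z=\omega+i\eta$ and $z'=\omega'+i\eta$, where
\[
0\le\eta\le\epsilon^2,\qquad\omega,\ \omega',\ |\omega-\omega'|\in[\epsilon^{7/4},\epsilon].
\]
Then the law of $(X_n(z),X_n(z'))$ is within distance $e^{CL}\epsilon^{1/48}$ of the product of the laws of $G_n(z)$ and $G_n(z')$.
\end{proposition}

\begin{proof}
Write ${\bf X}_y$ and ${\bf\Delta}_y$ for the pairs at $z,z'$. Write ${\bf G}_y$ for the pair of independent solutions of (\ref{G}). Pairs are multiplied componentwise.

Suppose first that the derivatives of $\varphi$ up to order three are bounded by $1$. Put $\varphi_y({\bf X}):=\E\varphi({\bf G}_{n-y}{\bf X})$. Its derivatives up to order three are bounded by $e^{CL}$, and
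\begin{equation}\label{semigroup}
\varphi_y({\bf X})=\E\varphi_{y'}({\bf G}_{y'-y}{\bf X}),\qquad y\le y'\le n .
\end{equation}

By (\ref{Delta}), the leading term of $\Delta_y$ is the Hermitian off-diagonal matrix with upper entry $i\omega d_ye^{-2i\omega\tau_y}$. Compare the first and second moments of ${\bf\Delta}_y$, given ${\cal F}_y$, with those of ${\bf G}_1-I$. They differ by $O(\epsilon^3)$ and by bounded constant multiples of $\epsilon^2e^{i\zeta\tau_y}$, where
\[
\pm\zeta\in\{2\omega,\ 2\omega',\ 4\omega,\ 4\omega',\ 2(\omega+\omega'),\ 2(\omega-\omega')\}.
\]
Taylor's formula and (\ref{semigroup}) now give
\[
\E[\varphi_{y+1}({\bf X}_{y+1})|{\cal F}_y]-\varphi_y({\bf X}_y)
=\epsilon^2\sum_\zeta e^{i\zeta\tau_y}\psi_\zeta(y,{\bf X}_y)+O\left(e^{CL}\epsilon^3(1+|{\bf X}_y|)^3\right).
\]
Here $\psi_\zeta$ is a combination of first and second derivatives of $\varphi_{y+1}$, with coefficients that are linear or quadratic in ${\bf X}$.

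Cut $[0,n)$ into blocks of length $l=\lceil\epsilon^{-15/8}\rceil$, the last one possibly shorter. Let $y$ lie in the block starting at $y_0$. Splitting ${\bf X}_y-{\bf X}_{y_0}$ into martingale and drift, and using Lemma \ref{upper}, we get $\|{\bf X}_y-{\bf X}_{y_0}\|_2\le e^{CL}\epsilon\sqrt l$. Together with (\ref{semigroup}) and the bound on third derivatives, this gives
\[
\E|\psi_\zeta(y,{\bf X}_y)-\psi_\zeta(y_0,{\bf X}_{y_0})|\le e^{CL}\epsilon\sqrt l .
\]
Given ${\cal F}_{y_0}$, the mean of the sum of $e^{i\zeta\tau_y}$ over the block is a geometric sum. Its modulus is at most $2|1-\E e^{i\zeta h_0}|^{-1}\le C\epsilon^{-7/4}$. Summing over the blocks,
\[
|\E\varphi({\bf X}_n)-\E\varphi({\bf G}_n)|\le e^{CL}\left(\epsilon+\epsilon\sqrt l+l^{-1}\epsilon^{-7/4}\right)\le e^{CL}\epsilon^{1/16}.
\]
For Lipschitz $\varphi$, we mollify on the scale $\epsilon^{1/48}$ and apply this bound.
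\end{proof}

\subsection{Identification of the limit}

For a unimodular matrix $M$ and $|R|<1$, let $M^\sharp(R):=\beta/\alpha$, where $(\alpha,\beta)^T=M^{-1}(1,R)^T$. Let $\eta>0$ and put
\[
\kappa=\frac{\lambda}{\sigma^2\omega^2},\qquad\xi(R):=\kappa\,\frac{1+|R|^2}{1-|R|^2}.
\]
Let $\pi_z$ be the rotation invariant law on the unit disc under which $\xi(R)-\kappa$ is standard exponential.

\begin{lemma}\label{limit}
Let $R$ have law $\pi_z$ and be independent of $G$. Put $g=\sigma^2\omega^2n$, $\widetilde R=G_n^\sharp(R)$ and $\varrho=(1-|R|^2)/J(G_n^{-1}(1,R)^T)$. Then $\widetilde R$ has law $\pi_z$, its argument is independent of $(|\widetilde R|,\varrho)$, and
\[
(\xi(\widetilde R),\varrho)\stackrel{d}{=}\left(\xi_0,\ \exp\Bigl(-\int_0^g\xi_t\,dt\Bigr)\right).
\]
\end{lemma}

\begin{proof}
By time reversal in the Stratonovich equation, $y\mapsto G_{n-y}G_n^{-1}$ has the law of the solution of (\ref{G}) with $\eta$ replaced by $-\eta$. Apply this solution to $(1,R)^T$, and let $U=|\alpha|^2+|\beta|^2$. In the time $t=\sigma^2\omega^2y$, It\^o's formula gives
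\begin{equation}\label{UJ}
dJ=\kappa U\,dt,\qquad dU=(2U+\kappa J)\,dt+\sqrt{2(U^2-J^2)}\,dB .
\end{equation}
Hence $\xi=\kappa U/J$ solves (\ref{xi}) from its stationary law, and $d\log J=\xi\,dt$. The identity in law follows by reversibility. The law of $G$ is invariant under conjugation by diagonal unitary matrices, which gives the assertions about the argument.
\end{proof}

\begin{lemma}\label{Psi}
$\Psi$ is positive and continuous on $(0,\infty)\times[0,\infty)$, and $\Psi(g,s)\le2e^{-g/4-s}$. Moreover (\ref{Brownian}) holds.
\end{lemma}

\begin{proof}
The process $\xi-\kappa$ solves an SDE on $(0,\infty)$ whose coefficients are smooth jointly in the position and $\kappa$. By Feller's test it reaches neither endpoint, and its initial law does not depend on $\kappa$. This gives continuity. Positivity is clear.

A computation shows that
\[
({\cal G}-\xi)\xi^{-1/2}\le-\left(\tfrac14+\tfrac12(\xi+\kappa^2/\xi)\right)\xi^{-1/2}\le-\left(\tfrac14+\kappa\right)\xi^{-1/2}.
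\]
Since $2\le(\xi_0/\xi_g)^{1/2}+(\xi_g/\xi_0)^{1/2}$, reversibility yields
\[
\E\,e^{-\int_0^g\xi}\le\E\left[(\xi_0/\xi_g)^{1/2}e^{-\int_0^g\xi}\right]\le e^{-g/4-s}.
\]

For $s=0$ put $W_t=e^{\sqrt2B_t-|t|}$. The process $W_t/\int_t^\infty W$, $t\ge0$, is stationary, and in reversed time it solves (\ref{xi}) with $\kappa=0$. We may therefore take it as $\xi_t$, and take $\xi'=1/\int_{-\infty}^0W$. Then
\[
\Psi(g,0)=\E\left[\int_{|t|>g}W\Big/\int_{\bf R}W\right].
\]
Integrating against $g^{\nu-1}dg$ gives (\ref{Brownian}).
\end{proof}

\subsection{Growth of solutions}

\begin{lemma}\label{growth}
There is $\delta_0\in(0,1]$ such that, for all real $|\omega|\le\omega_1$ and all unit vectors $Y\in{\bf C}^2$,
\[
\E|T(\pm n,0;\omega)Y|^{-\delta_0}\le Ce^{-c\omega^2n}.
\]
\end{lemma}

\begin{proof}
By complex conjugation and the mirror symmetry, it suffices to treat $\omega>0$ and $T(n,0)$.

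For $\eta=0$, (\ref{UJ}) gives $\E|G_nY|^{-1}\le e^{-\sigma^2\omega^2n/4}$. Take $n_0=\lceil8/(\sigma^2\omega^2)\rceil$ and use Proposition \ref{diffusion} with $\epsilon=\omega$ and $\omega'=\omega/2$. Since $|X_{n_0}Y|^{-1}\le\|X_{n_0}\|$ is bounded in $L^2$, a truncation shows that $\sup_Y\E|T(n_0,0)Y|^{-1}\le\frac12$ for all small $\omega$. We iterate over independent blocks and bound the last, incomplete block by Lemma \ref{upper}. This proves the claim for small $\omega$, with exponent $1$.

Now fix $\omega>0$. In the coordinates $(v_x,-if_{x-1})$, the matrix $T_x$ becomes
\[
\begin{pmatrix}1&\omega b_x\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-\omega m_x&1\end{pmatrix}.
\]
Since $m_x$ or $b_x$ is not constant, the group generated by these matrices contains a triangular unipotent element other than $I$. The only direction with a finite orbit under that element is a coordinate axis, and $T_x$ does not fix this axis. So the group is non-compact and strongly irreducible.

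For such a group, Furstenberg's theorem states that $n^{-1}\E\log|T(n,0)Y|$ converges to a positive limit, uniformly over real unit vectors \cite[Part A, Chapters II, III]{BL}. Separating real and imaginary parts, we find $n_0$ with $\E\log|T(n_0,0)Y|\ge1$ for all complex unit vectors, throughout a neighborhood of $\omega$. The logarithm is bounded, so $\E|T(n_0,0)Y|^{-\delta}\le1-\delta/2$ for small $\delta$, and we iterate. Compactness and Jensen's inequality provide a common exponent $\delta_0$.
\end{proof}

\section{Localization on the scale $\omega^{-2}$}

We use the two-box argument of \cite{vDK}, together with Jensen's formula to count resonances as in \cite{GS}. We work in frequency windows of length $\omega^2$, so that no negative power of $\omega$ is lost. Below, $\sup_\varphi$ is taken over Borel functions with $|\varphi|\le1$. A countable dense set of continuous functions gives the same suprema, so they are measurable.

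\subsection{Estimate in one window}

\begin{lemma}\label{window}
Let $0<\Omega\le\omega_1$, and let $I\subset\{\Omega/2\le|\omega|\le\Omega\}$ be a closed interval of length at most $\Omega^2$. Then
\[
\Gamma_I(y):=\sup_\varphi|Y_y(\varphi(H)1_I(H)u^\pm)|^2
\quad\mbox{satisfies}\quad
\|\Gamma_I(y)\|_2\le C\Omega^4e^{-c\Omega^2|y|}.
\]
\end{lemma}

\begin{proof}
For every Borel set $B$, the Schwarz inequality gives
\begin{equation}\label{Schwarz}
|Y_y(\varphi(H)1_B(H)u^\pm)|^2\le\mu_y(B)\mu_0(B).
\end{equation}
By Lemma \ref{apriori}(2), $\|\mu_x(I)\|_p\le C_p\Omega^2$ for all $x$. So we may assume $n:=\lfloor|y|/2\rfloor\ge1$. Put $L=\Omega^2n$.

For $x\in\{0,y\}$ let $A_\pm=T(x\pm n,x;\omega)$ and $A=A_+A_-^{-1}$. Using Hilbert--Schmidt norms and a small constant $\gamma>0$, define
\[
\Theta_x(\omega):=\|A\|^2-e^{\gamma L}\left(\|A_+\|^2+\|A_-\|^2\right),\qquad
B_x:=\{\omega\in I\,|\,\Theta_x(\omega)\le0\}.
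\]
The polynomials $\Theta_0$ and $\Theta_y$ are independent. The matrix $A_+^*A_++A_-^*A_-$ has determinant $2+\|A\|^2$ and trace $\|A_+\|^2+\|A_-\|^2$. It is therefore at least $e^{\gamma L}$ on $I\setminus B_x$, and (\ref{rho}) gives
\begin{equation}\label{good}
\mu_x(I\setminus B_x)\le e^{-\gamma L}\left(\mu_{x-n}(I)+\mu_{x+n}(I)\right).
\end{equation}

Fix $\omega\in I$. By the singular value decomposition of $A_-^{-1}$, there is a unit vector $Y$, depending only on $A_-$, such that $\|A\|^2\ge\frac12\|A_-\|^2|A_+Y|^2$. Since $\|A\|=\|A^{-1}\|$, the same holds with the signs exchanged. If $\gamma$ is small, Lemma \ref{growth} and Markov's inequality give
\begin{equation}\label{fixed}
\Prob(\Theta_x(\omega)<1)\le Ce^{-cL}.
\end{equation}

Consider the disc of radius $\Omega^2$ about the center of $I$. By Lemma \ref{upper}, the maximum of $|\Theta_x|$ on this disc has mean at most $Ce^{CL}$. We apply (\ref{fixed}) at the center and use Jensen's formula. Outside an event of probability $Ce^{-cL}$, it shows that $\Theta_x$ has at most $C(1+L)$ zeros in $I$.

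If $B_0\cap B_y$ is not empty, its least point is the left endpoint of $I$, a zero of $\Theta_0$, or a zero of $\Theta_y$. We condition on one polynomial and apply (\ref{fixed}) to the other at each of these points. This gives
\[
\Prob(B_0\cap B_y\ne\emptyset)\le C(1+L)e^{-cL}.
\]
On this event we use (\ref{Schwarz}) with $B=I$. Off this event, we split $I$ into $B_0\subset I\setminus B_y$ and $I\setminus B_0$, and obtain
\[
\Gamma_I(y)\le2\mu_y(I\setminus B_y)\mu_0(I)+2\mu_y(I)\mu_0(I\setminus B_0).
\]
The lemma follows from (\ref{good}) and H\"older's inequality.
\end{proof}

\subsection{Summation over the windows}

\begin{proposition}\label{localization}
Let $0<\Omega\le\omega_1$ and $\Pi_\Omega:=1(\Omega/2<|H|\le\Omega)$. For every $p\ge0$,
\[
\Bigl\|\sup_\varphi\sum_y(1+\Omega^2|y|)^p\,e_y(\varphi(H)\Pi_\Omega u^\pm)\Bigr\|_2\le C_p\Omega .
\]
\end{proposition}

\begin{proof}
Divide $\{\Omega/2<|\omega|\le\Omega\}$ into $O(1/\Omega)$ intervals $I$ of a common length $\theta\in[c\Omega^2,\Omega^2]$. Let $F(\psi)=\sum_y(1+\Omega^2|y|)^pe_y(\psi)$. By (\ref{weight}), $F(\psi)\le CF(e^{-itH}\psi)$ for $|t|\le1/\theta$.

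Let $j_\theta$ be the Fej\'er kernel, that is, the probability density with Fourier transform $(1-|\omega|/\theta)_+$. It is at least $c\theta$ on $|t|\le1/\theta$. For $\psi=\varphi(H)\Pi_\Omega u^\pm$ we get
\[
F(\psi)\le C\int j_\theta(t)F(e^{-itH}\psi)\,dt\le3C\sum_I\sup_tF(e^{-itH}1_I(H)\psi),
\]
because the cross terms of non-adjacent intervals integrate to zero. By Lemma \ref{window}, the supremum over $\varphi$ of each summand has $L^2$ norm at most $C_p\Omega^2$.
\end{proof}

Let $u=\cL^ku^a$. Since $\cE_x^{1/2}$ is a seminorm, we can sum over dyadic frequency shells. For every $p>\nu$ and $\Omega^2x\ge1$, this gives
\begin{equation}\label{high}
\Bigl\|\sup_\varphi\cE_x\bigl(\varphi(H)1(|H|>\Omega)u\bigr)\Bigr\|_2\le C_p\,\Omega^{2\nu}(\Omega^2x)^{-p}.
\end{equation}
Taking $\Omega=x^{-1/2}$ and using Lemma \ref{apriori}(3), we obtain
\begin{equation}\label{alltime}
\Bigl\|\sup_t\cE_x(u(t))\Bigr\|_2\le Cx^{-\nu}.
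\end{equation}

\section{Self-averaging of the flux}

In this section and in subsection 6.1, $u=\cL^ku^a$ with $k$ and $a$ fixed. For large $x$ we set
\[
K:=(\log x)^{1/20},\quad\Omega_-:=\frac1{K\sqrt x},\quad\Omega_+:=\frac K{\sqrt x},\quad
\lambda_-:=\frac{e^{-2K^6}}x,\quad\lambda_+:=\frac Kx .
\]
Note that $e^{CK^{12}}=x^{o(1)}$. We call a random variable {\it negligible} if its $L^1$ norm is $O(K^{-p})$ for every $p$. By the Borel--Cantelli lemma, negligible variables tend to zero almost surely along any fixed geometric sequence of $x$.

In the next two lemmas, $z=\omega+i\lambda/2$ and $z'=\omega'+i\lambda/2$, where
\[
\omega,\omega'\in[\Omega_-,\Omega_+],\qquad|\omega-\omega'|\ge x^{-3/4},\qquad\lambda\in[\lambda_-,\lambda_+].
\]
All estimates are uniform in these parameters. For $n\le2K^{10}x$, Proposition \ref{diffusion} applies with $\epsilon=\Omega_+$ and gives a distance $O(x^{-c})$. Also, each fixed moment of $(1-|R|)^{-1}$ is at most $e^{CK^6}$. This holds both for the reflection coefficients of the chain and under $\pi_z$.

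\subsection{Law of the reflection coefficients}

\begin{lemma}\label{reflection}
The laws of $(R_0(z),R_0(z'))$ and of $(R^-(z),R^-(z'))$ are within distance $e^{-cK^8}$ of $\pi_z\otimes\pi_{z'}$.
\end{lemma}

\begin{proof}
By the mirror symmetry it suffices to treat $R_0$. Let $n=\lceil K^{10}x\rceil$ and $M=T(n,0;z)$, so that $R_0=M^\sharp(R_n)$. Let $(A,B)$ be the first row of $M^{-1}$.

By (\ref{flux}), $M^{-1}$ does not decrease $J$ when ${\rm Im}\,z\ge0$. Hence $|A|\ge\max(1,|B|)$, the map $M^\sharp$ preserves the disc, and
\begin{equation}\label{contraction}
|M^\sharp(R)-M^\sharp(R^*)|=\frac{|R-R^*|}{|A+BR||A+BR^*|}\le\frac{2|A|^{-2}}{(1-|R|)(1-|R^*|)}.
\end{equation}
The function $|A|^{-2}$ is subharmonic and bounded by $1$ in the upper half-plane. It is therefore at most the Poisson integral of its boundary values. On the real axis $|A|\ge\|M\|/2$. Using Lemma \ref{growth} on $[\omega/2,3\omega/2]$ and the bound $1$ elsewhere, we get
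\[
\E|A(z)|^{-2}\le Ce^{-c\omega^2n}+C\lambda/\omega\le e^{-cK^8}.
\]

Let $(R^*,R^{*\prime})$ have law $\pi_z\otimes\pi_{z'}$ and be independent of the chain. By (\ref{contraction}), replacing $(R_n(z),R_n(z'))$ by this pair costs at most $e^{-cK^8}$. We have $M^\sharp(R^*)=X_n^\sharp(e^{2i\omega\tau_n}R^*)$. By rotation invariance, the phase factor can be dropped at both frequencies without changing the joint law.

Consider the unimodular matrices whose inverses do not decrease $J$. This set contains $X_n$, and by (\ref{UJ}) it contains $G_n$. On it, the map $X\mapsto X^\sharp(R^*)$ is Lipschitz with constant $C(1-|R^*|)^{-1}$, because $X^{-1}$ is linear in $X$. We extend the map to all matrices and use Proposition \ref{diffusion} to replace $X_n(z),X_n(z')$ by independent $G_n(z),G_n(z')$. By Lemma \ref{limit}, the resulting pair has law $\pi_z\otimes\pi_{z'}$.
\end{proof}

\subsection{Mean and covariance}

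\begin{lemma}\label{covariance}
There are functions $\Psi_a$, depending on $a$ only through $(a_+^2,a_-^2)$, such that $\Psi_{(a_+,a_-)}+\Psi_{(a_-,a_+)}=|a|^2\Psi$ and
\[
\E J^a_x(z)=\Psi_a(\sigma^2\omega^2x,\lambda x)+O(e^{-K}),\qquad
{\rm Cov}(J^a_x(z),J^a_x(z'))=O(e^{-K}).
\]
\end{lemma}

\begin{proof}
We have $(1,-R^-)Y^+=a_++R^-a_-$ and $Y^+=\alpha_xT(x,0)^{-1}(1,R_x)^T$. Therefore
\[
J_x^a(z)=F(R^-,X_x,e^{2i\omega\tau_x}R_x),\qquad
F(R',X,R):=\frac{|a_++R'a_-|^2(1-|R|^2)}{|(1,-R')X^{-1}(1,R)^T|^2}.
\]
The variables $R^-$, $(X_x,\tau_x)$ and $R_x$ depend on disjoint sets of cells. At both frequencies, we first replace $R_x$ by means of Lemma \ref{reflection}, which also removes $\tau_x$. We then replace $X_x$ by means of Proposition \ref{diffusion}, and finally we replace $R^-$. So the joint law of the two triples is within distance $e^{-cK^8}$ of the law of two independent triples $(R',G_x,R)$. Each of these has independent entries, and $R',R$ have law $\pi_z$ or $\pi_{z'}$, respectively.

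For the original and for the limiting triples, the event
\[
1-|R'|\ge e^{-K^7},\qquad\|X\|\le e^{K^7}
\]
fails with probability at most $e^{-cK^7}$. On this event the denominator of $F$ is at least $ce^{-4K^7}$, because $X^{-1}(1,R)^T$ has positive flux. We replace the denominator by its maximum with this number and insert a cutoff in $\|X\|$. The result is a function $0\le\widetilde F\le F$ which equals $F$ on the event, and whose supremum and Lipschitz constant are at most $e^{CK^7}$.

For both kinds of triples $F\le4|a|^2(1-|R'|)^{-2}$, as in (\ref{Jbound}). Hence $\|F\|_8\le e^{CK^6}$ and $\|F-\widetilde F\|_4\le e^{-cK^7}$. It follows that the mean of $F$, and the mean of the product at the two frequencies, agree with their limiting values up to $O(e^{-K})$. This proves the covariance estimate.

It remains to compute the limiting mean. In the notation of Lemma \ref{limit},
\[
F=\frac{|a_++R'a_-|^2(1-|\widetilde R|^2)}{|1-R'\widetilde R|^2}\,\varrho .
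\]
Averaging over the arguments of $\widetilde R$ and $R'$ gives
\[
\Psi_a=\E\left[\frac{(a_+^2+|R'|^2a_-^2)(1-|\widetilde R|^2)}{1-|R'\widetilde R|^2}\,\varrho\right].
\]
The formula for the sum now follows from Lemma \ref{limit} and the identity
\[
\frac{(1+|R'|^2)(1-|\widetilde R|^2)}{1-|R'\widetilde R|^2}=\frac{2\xi(R')}{\xi(\widetilde R)+\xi(R')}.\qedhere
\]
\end{proof}

\begin{proposition}\label{LLN}
Uniformly in $\lambda\in[\lambda_-,\lambda_+]$, the quantity
$|(\sigma^2x)^\nu\bar\cE_x(\lambda)-Q\Phi_\nu(\lambda x)|$
is at most $C/K$ plus a negligible variable.
\end{proposition}

\begin{proof}
We split the integral (\ref{Plancherel}) at $\Omega_-$ and $\Omega_+$. By the spectral theorem and Lemma \ref{apriori}(3), the part $\omega<\Omega_-$ is at most
\[
C\Omega_-^{2k}\int\min(1,\Omega_-^2/\zeta^2)\,\mu_0(d\zeta)\le C\Omega_-^{2\nu}\le CK^{-1}x^{-\nu}.
\]
For the part $\omega>\Omega_+$ we use the first expression in (\ref{Plancherel}) and split $u$ at $|H|=\Omega_+/2$. The result is at most
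\[
2\sup_t\cE_x\left(1(|H|>\Omega_+/2)u(t)\right)+C\frac\lambda{\Omega_+}\Omega_+^{2\nu}.
\]
By (\ref{high}), this is $x^{-\nu}$ times a negligible variable.

For the middle part, Lemma \ref{covariance} and the bound $\|J_x^a\|_2\le e^{CK^6}$ give
\[
{\rm Var}\left(x^\nu\int_{\Omega_-}^{\Omega_+}|z|^{2k}J^a_x(z)\,d\omega\right)\le K^C\left(e^{-K}+x^{-1/4}e^{CK^6}\right).
\]
The mirror symmetry turns $-J^a_{-x}$ into $J_x^{(a_-,-a_+)}$, so the same estimate holds on the left. Up to a negligible variable, $(\sigma^2x)^\nu$ times the middle part therefore equals
\[
(\sigma^2x)^\nu\frac{|a|^2}\pi\int_{\Omega_-}^{\Omega_+}\omega^{2k}\Psi(\sigma^2\omega^2x,\lambda x)\,d\omega
=Q\int_{\sigma^2/K^2}^{\sigma^2K^2}g^{\nu-1}\Psi(g,\lambda x)\,dg .
\]
By Lemma \ref{Psi}, this is $Q\Phi_\nu(\lambda x)+O(1/K)$.
\end{proof}

\section{Convergence of the profile}

\subsection{Behavior at long times}

The next lemma is deterministic. It is related to the Wronskian bounds on eigenvalue splitting in \cite{KS}.

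\begin{lemma}\label{rankone}
Let $I$ be an interval of length $\theta$ and let $\omega\in I$, $|\omega|\le\omega_1$. Let $\psi,\psi'$ be unit vectors in the range of $1_I(H)$. For all $x,n\ge1$,
\[
|\cE_x(\psi)-\cE_x(\psi')|\le C\theta nS_n(\omega)^2+C\left(\cE_n(\psi)+\cE_n(\psi')\right)^{1/2}.
\]
\end{lemma}

\begin{proof}
We use the orthonormal coordinates $\psi(j)$ in which $H$ is a real Jacobi matrix. The vectors $(H-\omega)\psi$ and $(H-\omega)\psi'$ have norm at most $\theta$. Green's formula on $(-\infty,j]$ gives
\[
|\psi(j)\psi'(j+1)-\psi'(j)\psi(j+1)|\le C\theta .
\]
Thus $\phi_j:=\psi(j)\psi'-\psi'(j)\psi$ vanishes at $j$ and is $O(\theta)$ at $j+1$. It also satisfies $\|(H-\omega)\phi_j\|\le\theta(|\psi(j)|+|\psi'(j)|)$.

Let $i,j$ be among the $4n$ coordinates of the cells in $[-n,n)$. By variation of constants,
\[
|\phi_j(i)|\le C\theta S_n(\omega)^2\left(1+\sqrt n\,(|\psi(j)|+|\psi'(j)|)\right).
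\]
We square this and sum over such pairs. The other pairs are estimated by the mass outside these cells. We obtain
\[
2\left(1-|\langle\psi,\psi'\rangle|^2\right)=\sum_{i,j}|\phi_j(i)|^2\le C\theta^2n^2S_n(\omega)^4+C\left(\cE_n(\psi)+\cE_n(\psi')\right).
\]
Finally, $\cE_x$ is the quadratic form of an orthogonal projection, so
$|\cE_x(\psi)-\cE_x(\psi')|^2\le1-|\langle\psi,\psi'\rangle|^2$.
\end{proof}

\begin{proposition}\label{longtime}
Let $u':=1(\Omega_-<|H|\le\Omega_+)u$ and $F(t):=\cE_x(e^{-itH}u')$. Then
\[
x^\nu\sup_{0<\lambda\le\lambda_-}|\langle F\rangle_\lambda-\langle F\rangle_{\lambda_-}|
\]
is negligible.
\end{proposition}

\begin{proof}
Put $\theta=e^{-K^6}/x$ and $n=\lceil K^3x\rceil$. We have $0\le F\le\|u'\|^2\le CK^{2\nu}x^{-\nu}$. For $\lambda\le\lambda_-$,
\[
|\langle F\rangle_\lambda-\langle F*j_\theta\rangle_\lambda|\le2\|u'\|^2\int j_\theta(t)\min(1,\lambda|t|)\,dt\le C\|u'\|^2e^{-K^6/2}.
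\]
So it suffices to show that $x^\nu\sup_t|F*j_\theta(t)-F*j_\theta(0)|$ is negligible.

For $r\in[0,1)$, partition ${\bf R}$ into the intervals $I=\theta[l+r,l+r+1)$, $l\in{\bf Z}$, and put $u_I=1_I(H)u'$. Two frequencies $\omega,\omega'$ lie in the same interval for a set of $r$ of measure $(1-|\omega-\omega'|/\theta)_+$. Hence
\[
F*j_\theta(t)=\int_0^1\sum_I\cE_x(e^{-itH}u_I)\,dr .
\]
Averaging over independent signs attached to the intervals shows that
\[
\sum_I\cE_n(e^{-itH}u_I)\le\Lambda:=\sup_\varphi\cE_n(\varphi(H)u').
\]
We apply Lemma \ref{rankone} to the normalized vectors $u_I$ and $e^{-itH}u_I$, optimize over $\omega\in I$, and sum with the Schwarz inequality. This gives
\[
\sup_t|F*j_\theta(t)-F*j_\theta(0)|\le C\theta n\,\Omega_+^{2k}\int_{|\omega|\le\Omega_+}S_n(\omega)^2\mu_0(d\omega)+C\|u'\|\Lambda^{1/2}.
\]
Since $\Omega_-^2n\ge K$, (\ref{high}) shows that $x^\nu\|u'\|\Lambda^{1/2}$ is negligible.

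To estimate the integral, cover $[-\Omega_+,\Omega_+]$ by $O(1/\Omega_+)$ intervals of length $\Omega_+^2$. By Lemmas \ref{upper} and \ref{apriori}(2), each interval contributes at most $\Omega_+^2e^{CK^5}$ to the mean. So $x^\nu$ times the first term has mean at most $K^Ce^{CK^5-K^6}$, and it is negligible as well.
\end{proof}

\subsection{Proof of Theorem \ref{profile}}

First let $u=\cL^ku^a$. Fix a rational $\epsilon>0$ and let $x\to\infty$ along $\lceil(1+\epsilon)^j\rceil$. We prove almost sure uniform convergence in three ranges of $\lambda$.

\medskip
(i) $\lambda_-\le\lambda\le\lambda_+$. Take a geometric net with ratio at most $1+1/K$ and with $O(K^7)$ points. The sum of the negligible variables of Proposition \ref{LLN} over this net is negligible, so the convergence is uniform on the net. The function $\bar\cE_x(\lambda)/\lambda$ is non-increasing in $\lambda$, and $\Phi_\nu(s)$ is bounded and uniformly continuous in $\log s$. So the convergence is uniform on the whole range.

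\medskip
(ii) $0\le\lambda\le\lambda_-$. Let $F$ be as in Proposition \ref{longtime}. By Lemma \ref{apriori}(3) and (\ref{high}), $x^\nu\sup_t\cE_x(e^{-itH}(u-u'))\to0$ almost surely. Hence
\[
x^{\nu/2}\sup_{\lambda>0}\left|\bar\cE_x(\lambda)^{1/2}-\langle F\rangle_\lambda^{1/2}\right|\to0 .
\]
Combine this with Proposition \ref{longtime} and with (i) at $\lambda_-$. We get $(\sigma^2x)^\nu\bar\cE_x(\lambda)\to Q\Phi_\nu(0)$ uniformly in $0<\lambda\le\lambda_-$, and so also at $\lambda=0$. This suffices, because $\lambda_-x\to0$.

\medskip
(iii) $\lambda\ge\lambda_+$. Split the time integral at $x/2V$ and use (\ref{speed}). For $\lambda\ge1/x$ this gives
\begin{equation}\label{short}
\bar\cE_x(\lambda)\le C_ue^{-x/2}+\lambda x\,e^{-(\lambda x-1)/2V}\,\bar\cE_x(1/x).
\end{equation}
By (i), $x^\nu\bar\cE_x(1/x)$ is bounded. So $x^\nu\bar\cE_x(\lambda)\to0$ uniformly in this range, and the same is true of $\Phi_\nu(\lambda x)$.

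\medskip
Since $\bar\cE_x(\lambda)$ is non-increasing in $x$, letting $\epsilon\downarrow0$ gives convergence along all integers.

We now intersect the events for all $k$ and for $a=(1,0),(0,1),(1,1)$. Both $\bar\cE_x(\lambda)$ and $Q$ are quadratic forms in $a$, so on this event the result holds for all $a$. For a general excitation we use (\ref{expansion}) and the fact that $\bar\cE_x(\lambda)^{1/2}$ is a seminorm in $u$. The terms with $j>k$ contribute $O(x^{-(\nu+1)/2})$ to this seminorm, uniformly in $\lambda$, and so they do not affect the limit. Formula (\ref{Brownian}) was proved in Lemma \ref{Psi}. \qed

\section{Growth of the moments}

\subsection{Proof of Theorem \ref{moments}}

We work on the event of Theorem \ref{profile}, and constants may now depend on the sample and on $u$. We first bound the tail at a fixed time.

\begin{lemma}\label{pointwise}
For every $\delta>0$ we have $\cE_x(u(t))\le Cx^{-\nu}(t/x)^\delta$ whenever $1\le x\le t$.
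\end{lemma}

\begin{proof}
We may assume $x\ge4$. Apply (\ref{weight}) to a weight of slope $O(1/x)$ which equals $1$ outside $[-x,x)$ and vanishes on $[-x/2-1,x/2]$. For $0\le t'\le2t$ it gives
\[
\cE_x(u(t'))\le\frac Cx\int_{t'}^{t'+x}\cE_{\lfloor x/2\rfloor}(u(r))\,dr\le C\frac tx\,\bar\cE_{\lfloor x/2\rfloor}(1/t).
\]
We use this for the excitation $\cL^lu$, whose index is $\nu+l$. By Theorem \ref{profile},
\[
\cE_x(\cL^lu(t'))\le C(t/x)\,x^{-\nu-l}.
\]

Choose $\chi\in C_c^\infty(0,1)$ with integral $1$ and with vanishing moments of orders $1,\ldots,l-1$. By Taylor's formula there is a bounded $\widetilde\chi$ such that
\[
u(t)=\int_0^1\chi(r)\,u(t+r/\Omega)\,dr+\Omega^{-l}\int_0^1\widetilde\chi(r)\,\cL^lu(t+r/\Omega)\,dr .
\]
The first term is a Schwartz function of $H/\Omega$ applied to $u(t)$. By Lemma \ref{apriori}(3), its squared norm is at most $C\Omega^{2\nu}$. For $\Omega\ge1/t$ we conclude that
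\[
\cE_x(u(t))\le C\Omega^{2\nu}+C\Omega^{-2l}(t/x)\,x^{-\nu-l}.
\]
The choice $\Omega^2=x^{-1}(t/x)^{1/(\nu+l)}$ gives the bound $Cx^{-\nu}(t/x)^{\nu/(\nu+l)}$. It remains to take $l$ large.
\end{proof}

Summation by parts expresses $M_q$ as $\sum_{x\ge1}(x^q-(x-1)^q)\cE_x$, up to a shift of the negative sites by one. This shift does not affect the asymptotics below. By Theorem \ref{profile} and (\ref{short}),
\[
\bar\cE_x(\lambda)\le C\left(x^{-\nu}e^{-c\lambda x}+e^{-x/2}\right).
\]
Let $r:=q-\nu>0$. Theorem \ref{profile} and dominated convergence give
\[
\lim_{\lambda\downarrow0}\lambda^r\langle M_q\rangle_\lambda=Q\sigma^{-2\nu}q\int_0^\infty s^{r-1}\Phi_\nu(s)\,ds=:\Gamma(r+1)C_* .
\]
For $q=\nu$, the sites $x>1/\lambda$ contribute $O(1)$, and the sum over the other sites gives (2).

We return to $q>\nu$. Since $M_q\ge0$, Karamata's Tauberian theorem \cite[XIII.5]{F} turns the last limit into
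\[
\int_0^tM_q(t')\,dt'\sim C_*\frac{t^{r+1}}{r+1}.
\]
By Lemma \ref{pointwise} and (\ref{speed}), $M_q(t)\le Ct^r$ for $t\ge1$.

Let $t\le t'\le(1+\delta)t$ with $\delta\le1$, and let $0<\epsilon<1$. Split the weight $|y|^q$ by a linear cutoff between $|y|=\epsilon t/2$ and $|y|=\epsilon t$. By Lemma \ref{pointwise}, the inner part of $M_q(t')$ is at most $C\epsilon^{r/2}t^r+C$. By (\ref{weight}), the time derivative of the outer part is at most $Ct^r/(\epsilon t)$ for large $t$. Therefore
\[
|M_q(t')-M_q(t)|\le C\left(\epsilon^{r/2}+\delta/\epsilon\right)t^r+C .
\]
We average over $t'\in[t,(1+\delta)t]$, and then let $t\to\infty$, $\delta\to0$ and $\epsilon\to0$, in this order. This gives $M_q(t)/t^r\to C_*$, which is (1).

For $u=\cL^ku^a$ and $q<\nu$, (\ref{alltime}) gives $\E\sup_tM_q(t)<\infty$. Statement (3) follows by (\ref{expansion}). For the kick and the displacement, (\ref{alltime}) and (\ref{speed}) show that $x^\nu\sup_\lambda\bar\cE_x(\lambda)$ and $t^{-r}M_q(t)$, $t\ge1$, are bounded in $L^2(\Prob)$. So almost sure convergence implies convergence in $L^1(\Prob)$. \qed

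\subsection{Proof of Theorem \ref{quantum}}

{\it Upper bound.} Let $t\ge1$ and $\Omega_*=t^{-1/3}$. Take $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. We split $e^{-itH^2}u^P$ by means of $\chi(H/\Omega_*)$.

For the high frequency part we use Proposition \ref{localization} with $p=q$. The square root of its $q$-th moment has $L^4$ norm at most $C\sum\Omega^{1/2-q}$, where the sum runs over dyadic $\Omega\ge\Omega_*$. So the mean of this moment is at most $C\Omega_*^{1-2q}=Ct^{(2q-1)/3}$.

The low frequency part has squared norm at most $C\Omega_*$. It equals $\int\phi(r)u^P(r)\,dr$, where
\[
\phi(r)=\frac1{2\pi}\int\chi(\omega/\Omega_*)e^{i(r\omega-t\omega^2)}\,d\omega .
\]
The function $\phi$ is bounded. For $|r|\ge8t^{2/3}$ the phase is non-stationary, so for every $l$ we have $|\phi(r)|\le C_l(\Omega_*|r|)^{-l}\le C_l|r|^{-l/2}$. By (\ref{speed}), for $x\ge16Vt^{2/3}$ the tail $\cE_x$ of this part decays faster than any power of $x$, uniformly in $t$. So its $q$-th moment is at most $Ct^{2q/3}\Omega_*$. This proves the first bound. Averaging in time gives the upper bound for $\langle\widetilde M_q\rangle_{1/t}$.

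\medskip
{\it Lower bound.} By Plancherel's theorem,
\[
\langle\widetilde M_q\rangle_{1/t}=\frac1{2\pi t}\int\sum_y|y|^q\left|\left(({\cal A}-E-\tfrac i{2t})^{-1}\delta_0\right)_y\right|^2dE .
\]
Write $E+\frac i{2t}=z^2$ with $z=\omega+i\lambda/2$. Then $\lambda=1/(2t\omega)$ and $dE\ge2\omega\,d\omega$. If $\hat u^P(z)=(v,f)$, the resolvent entry above has modulus $|v_y|/|z|$.

We keep only $\omega\in[\Omega_*,2\Omega_*]$ and $y\ge x:=\lceil t^{2/3}\rceil$. Then $\omega^2x$ and $\lambda x$ stay in a compact subset of $(0,\infty)$. Away from the source,
\[
v_{y+1}\bar f_y-v_y\bar f_{y-1}=i\bar z|v_y|^2-izb_y|f_y|^2 .
\]
Sum this over $y\ge x$ and take real and imaginary parts. With $a=(\frac12,\frac12)$, so that $u^a=u^P$, we obtain
\[
\sum_{y\ge x}|v_y|^2\ge\frac{J_x^a}\lambda-\frac{|Y_x|^2}{2\omega}\ge\frac{J^a_x}\lambda\left(1-\frac{\lambda}{\omega(1-|R_x|)}\right).
\]
By Lemma \ref{covariance}, $\E J_x^a=\frac14\Psi(\sigma^2\omega^2x,\lambda x)+o(1)\ge c$. By (\ref{Jbound}) and Lemma \ref{apriori}(1), $\E[J^a_x/(1-|R_x|)]\le C$. Since $\lambda/\omega\to0$, the sum has mean at least $c/\lambda=2ct\omega$ for large $t$. Consequently
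\[
\E\,\langle\widetilde M_q\rangle_{1/t}\ge\frac{cx^q}t\int_{\Omega_*}^{2\Omega_*}\frac{t\omega}{\omega^2}\,\omega\,d\omega\ge ct^{(2q-1)/3}.
\]
This completes the proof. \qed

\end{document}
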